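\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\wgt{{\rm wgt}}
\def\sh{{\rm sh}}
\def\NS{\textrm{NS}}
\def\NW{\textrm{NW}}
\def\SW{\textrm{SW}}
\def\z{\boldsymbol{z}}
\def\E{{\cal E}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{A short proof of the Tokuyama type factorisation\\
for half-turn symmetric alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hamel and King showed that a weighted sum over half-turn symmetric alternating sign matrices, or equivalently over certain primed shifted tableaux, is the product of a deformed Weyl denominator and a deformed character of the odd orthogonal group. We give a short, self-contained proof of their theorem with all of its parameters. The tableaux are recorded in an exterior algebra, and the proof is an induction that removes the first and last letters of the alphabet. At each step the new factors of the denominator are obtained by evaluating one Laurent polynomial at one point.
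\end{abstract}

\section{Introduction}
\label{sec:in}

An alternating sign matrix (ASM) is a square matrix in which the non-zero entries of every row and column read $1,-1,\ldots,-1,1$. Those fixed by a rotation through 180 degrees are called half-turn symmetric (HTSASMs). Okada~\cite{Okada} and Simpson~\cite{Simpson} found that suitably weighted sums of HTSASMs deform Weyl's denominator formula for the root system $B_n$.

In the case of $GL(n)$, Tokuyama~\cite{Tokuyama} had deformed the whole character formula. With $\delta=(n,n-1,\ldots,1)$, his weighted sum over strict Gelfand-Tsetlin patterns with top row $\mu+\delta$ is, up to a monomial,
\begin{equation}\label{eqn-tok}
  \prod_{1\leq i<j\leq n}(1+t\,x_ix_j^{-1})\ \ s_\mu(x_1,\ldots,x_n)\,.
\end{equation}
For HTSASMs, Tabony~\cite{Tabony} and Brubaker and Schultz~\cite{BS1} showed by means of the Yang-Baxter equation that a deformed denominator divides the corresponding sum. The quotient was determined by Hamel and King~\cite{HK}, whose main result is stated below as Theorem~\ref{the-main}.

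Their proof, the only one of which we are aware, has three stages. Non-intersecting lattice paths lead to a determinant in $n$ auxiliary variables. This is evaluated either by a theorem of Rosengren and Schlosser~\cite[Corollary~5.8]{RS} or by a separate appendix of three lemmas. The required coefficient is then extracted using the Cauchy identity, an identity of Littlewood and the Littlewood-Richardson coefficients. Here we use none of these results. We work with one auxiliary variable $q$, and show that removing the two extreme letters of the alphabet gives a recurrence that can be solved inside a single $n$-dimensional space of Laurent polynomials. The only facts assumed are the tableau definition of a skew Schur function and an elementary property of conjugate partitions.

Several ingredients are due to others. The series $F_d$ below, their signed combination and its antisymmetry under $q\mapsto-1/q$ all occur in \cite[Sections~6 and~7]{HK}, and Lemma~\ref{lem-profile} is an exterior algebra form of the lattice path determinant that is taken there from Okada~\cite{Okadapartial}. The use of an exterior algebra to add strips to diagrams is standard, see Gatto~\cite{Gatto} and Zinn-Justin~\cite{ZJ}, and Brubaker and Schultz~\cite{BS2} have used its free fermion version to reprove (\ref{eqn-tok}). Lemma~\ref{lem-step} may be viewed as one step of the triangular specialisation by which Warnaar's determinant is evaluated in \cite[Proposition~4.1]{RS}. Lemma~\ref{lem-C} is the classical expansion underlying Littlewood's identity \cite[I.5, Example~9]{Macdonald}, and a form of it appears in the Appendix of~\cite{HK}. Our contribution is the induction of Section~\ref{sec:Tok}, which makes these elementary facts sufficient.

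The paper is arranged as follows. Section~\ref{sec:PST} defines the tableaux and their weights and states the theorem. Section~\ref{sec:strips} translates tableaux into exterior products, Section~\ref{sec:two} gives two short identities for such products, and Section~\ref{sec:Tok} completes the proof. In Section~\ref{sec:cor} we deduce the even-sided case and the statement in terms of HTSASMs. Numbered references to \cite{HK} are to its arXiv version.

\section{Primed shifted tableaux and their weights}
\label{sec:PST}

Let $\E$ be the ordered alphabet
\begin{equation*}
  1<2<\cdots<n<0<\ov{n}<\cdots<\ov2<\ov1\,,
\end{equation*}
and let $e\mapsto\ov{e}$ be its order-reversing involution, so that $\ov0=0$. Each $e\in\E$ has a primed copy $e'$, which immediately precedes it. The shifted diagram of a strict partition $\nu$ consists of the boxes $(i,j)$ with $i\leq j\leq\nu_i+i-1$.

\begin{Definition}\label{def-P}
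A primed shifted tableau $P$ of shape $\sh(P)=\nu$ is a filling of the shifted diagram of $\nu$ with letters $e$ and $e'$, for $e\in\E$, in which
\begin{itemize}
\item every row and every column is weakly increasing;
\item no primed letter is repeated in a row, and no unprimed letter is repeated in a column;
\item the letters on the main diagonal are unprimed.
\end{itemize}
The sequence of letters on the main diagonal is the profile of $P$. For $\lambda$ strict of length $n$, the set ${\cal P}^\lambda(2n+1)$ consists of those $P$ of shape $\lambda$ whose profile contains exactly one of $k$ and $\ov{k}$ for each $k=1,2,\ldots,n$.
\end{Definition}

It is also required in \cite[Definition~4.2]{HK} that the diagonals increase strictly when primes are ignored. This is automatic: if the boxes $(i,j)$ and $(i+1,j+1)$ both held letters from $\{e',e\}$, then so would $(i,j+1)$, and either choice there would produce a forbidden repetition.

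Given non-zero parameters $x_1,\ldots,x_n$, $y_1,\ldots,y_n$ and $z_0$, let $\wgt(P)$ be the product of the weights of the entries of $P$, as tabulated below:
\begin{equation}\label{tab-wgt}
\begin{array}{|l|ll|}
\hline
\hbox{On the main diagonal}&\multicolumn{2}{l|}{\hbox{Elsewhere}}\\
\hline
k\mapsto u_k=z_0x_k\prod_{j>k}x_jy_j^{-1}&k\mapsto x_k&k'\mapsto y_k\\
\ov{k}\mapsto1&0\mapsto z_0&0'\mapsto z_0^{-1}\\
&\ov{k}\mapsto y_k^{-1}&\ov{k}'\mapsto x_k^{-1}\\
\hline
\end{array}
\end{equation}
Let ${\cal C}$ be the set of partitions, including the empty one, that have the form $(j_1,\ldots,j_r\,|\,j_1-1,\ldots,j_r-1)$ in Frobenius notation. The result to be proved is the following.

\begin{Theorem}[Hamel and King {\cite[Theorem~9.1]{HK}}]\label{the-main}
Let $\mu$ be a partition of length at most $n$, let $\lambda=\mu+\delta$, and let $\z=(x_1,\ldots,x_n,z_0,y_n^{-1},\ldots,y_1^{-1})$. Then
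\begin{equation}\label{eqn-main}
  \sum_{P\in{\cal P}^\lambda(2n+1)}\wgt(P)\ =\ Z\ \sum_{\gamma\in{\cal C}}s_{\mu/\gamma}(\z)\,,
\end{equation}
where
\begin{equation}\label{eqn-Z}
  Z=\prod_{i=1}^n x_i^{-(n-i)}(1+z_0x_i)\prod_{1\leq i<j\leq n}(1+x_ix_j)(1+x_iy_j^{-1})\,.
\end{equation}
In particular, $Z$ is the value of the left hand side for $\lambda=\delta$.
\end{Theorem}

It is helpful to index the components of $\z$ by $\E$, so that $z_k=x_k$ and $z_{\ov{k}}=y_k^{-1}$. Away from the main diagonal the weights of $e$ and $e'$ are then $z_e$ and $1/z_{\ov{e}}$, while
\begin{equation}\label{eqn-uZ}
  u_k=\prod_{k\leq e<\ov{k}}z_e
  \qquad\hbox{and}\qquad
  Z=\prod_{k=1}^n\bigg(z_k^{k-n}\prod_{k<e<\ov{k}}(1+z_kz_e)\bigg)\,,
\end{equation}
with $e$ running over $\E$. Both sides of (\ref{eqn-main}) are Laurent polynomials, so we may take the $z_e$ to be indeterminates and work over the field $K=\mathbb{Q}(\z)$.

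\section{Strips and exterior products}
\label{sec:strips}

Fix $m\geq\lambda_1$, and let $V$ be the space of power series in $q$ over $K$ with zero constant term, taken modulo $q^{m+1}$. In the exterior algebra of $V$ we set
\begin{equation*}
  \ket{\nu}=q^{\nu_1}\wedge q^{\nu_2}\wedge\cdots\wedge q^{\nu_r}
\end{equation*}
for each strict partition $\nu$ of length $r$, with $\ket{\emptyset}=1$. The vectors with $\nu_1\leq m$ form a basis and the others vanish, so all the sums over shapes below are finite. Any power series $f$ defines a linear operator
\begin{equation*}
  \Gamma(f):\ g_1\wedge\cdots\wedge g_r\ \longmapsto\ fg_1\wedge\cdots\wedge fg_r\,,
\end{equation*}
with $\Gamma(f)1=1$ and $\Gamma(f)\Gamma(g)=\Gamma(fg)$.

\begin{Lemma}\label{lem-strip}
For $a\in K$, each of $\Gamma(1+aq)\ket{\nu}$ and $\Gamma((1-aq)^{-1})\ket{\nu}$ is a sum $\sum_\kappa a^{|\kappa|-|\nu|}\ket{\kappa}$ over strict partitions $\kappa$ of the same length as $\nu$. These are obtained by adding to the shifted diagram of $\nu$ at most one box in each row in the first case, and at most one box in each column in the second.
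\end{Lemma}

\begin{proof}
In the first case we choose $q^{\nu_i}$ or $aq^{\nu_i+1}$ from the $i$th factor. The chosen exponents decrease weakly, and the product vanishes unless they decrease strictly.

In the second case, for $i=r,r-1,\ldots,2$ in turn, subtract $a^{\nu_{i-1}-\nu_i}$ times the $(i-1)$th factor from the $i$th. With $\nu_0=\infty$, the $i$th factor is then the sum of $a^{\kappa_i-\nu_i}q^{\kappa_i}$ over
\begin{equation}\label{eqn-interlace}
  \nu_i\leq\kappa_i<\nu_{i-1}\,.
\end{equation}
These inequalities say exactly that no added box lies beneath another.
\end{proof}

If $\nu=\gamma+\delta$ and $\kappa=\mu+\delta$, then (\ref{eqn-interlace}) reads $\gamma_i\leq\mu_i\leq\gamma_{i-1}$, so that $\mu/\gamma$ is an ordinary horizontal strip. A semistandard tableau is a sequence of such strips, one for each letter. Hence the tableau definition of $s_{\mu/\gamma}$ \cite[I.5]{Macdonald} gives
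\begin{equation}\label{eqn-skew}
  \Gamma(H)\ket{\gamma+\delta}=\sum_{\ell(\mu)\leq n}s_{\mu/\gamma}(\z)\,\ket{\mu+\delta}\,,
  \qquad\hbox{where}\quad H=\prod_{e\in\E}\frac1{1-z_eq}\,,
\end{equation}
for any partition $\gamma$ of length $\ell(\gamma)\leq n$. Primed shifted tableaux can be built up in the same way. For $d\in\E$ let
\begin{equation}\label{eqn-F}
  F_d=\frac{q}{1-z_dq}\ \prod_{e>d}\frac{1+q/z_{\ov{e}}}{1-z_eq}\,.
\end{equation}

\begin{Lemma}\label{lem-profile}
Let $w(P)$ be the product of the weights of the entries of $P$ off the main diagonal. Summing over all $P$ with profile $d_1<\cdots<d_r$, we have
\begin{equation}\label{eqn-profile}
  \sum_P w(P)\,\ket{\sh(P)}=F_{d_1}\wedge\cdots\wedge F_{d_r}\,.
\end{equation}
\end{Lemma}

\begin{proof}
Start from the empty shape and insert the letters in increasing order. The letters $e'$ open no new row and add at most one box to each row, so by Lemma~\ref{lem-strip} they act as $\Gamma(1+q/z_{\ov{e}})$. The letters $e$ add at most one box to each column. If $e$ is not in the profile they open no new row, and act as $\Gamma((1-z_eq)^{-1})$.

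If $e$ is in the profile, we insert its diagonal box first. The box above it, if there is one, must belong to the current shape $\nu$, which is to say that $1$ must not be a part of $\nu$. This insertion is therefore the map $\ket{\nu}\mapsto\ket{\nu}\wedge q$. The column of the new box is now complete, and the remaining letters $e$ act as $\Gamma((1-z_eq)^{-1})$, as before.

Thus each $d_i$ appends a factor $q$ on the right, and the operators that follow turn this factor into $F_{d_i}$.
\end{proof}

\section{Two exterior product identities}
\label{sec:two}

For $j\geq0$ let
\begin{equation*}
  v_j=q^{-j}-(-q)^j\,,
\end{equation*}
so that $v_0=0$, and let $W$ be the space of Laurent polynomials with basis $v_1,\ldots,v_n$. If all the exponents of a Laurent polynomial $g$ lie between $-n$ and $n$, then
\begin{equation}\label{eqn-anti}
  g(q)-g(-1/q)\in W\,,
\end{equation}
because the monomials $q^{-j}$ and $q^j$ contribute $v_j$ and $(-1)^{j-1}v_j$, respectively. Our first identity will supply the denominator, and the second the character.

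\begin{Lemma}\label{lem-step}
Let $t=q^{-1}(1-aq)(1+q/a)$, where $a\in K$ is an indeterminate. Then $tv_1,\ldots,tv_{n-1}$ lie in $W$, and for every $p\in W$
\begin{equation}\label{eqn-step}
  p\wedge tv_1\wedge\cdots\wedge tv_{n-1}=\frac{p(1/a)}{a+1/a}\ v_1\wedge v_2\wedge\cdots\wedge v_n\,.
\end{equation}
\end{Lemma}

\begin{proof}
Since $t=q^{-1}-q+(1/a-a)$, we have
\begin{equation*}
  tv_j=v_{j+1}+(1/a-a)\,v_j-v_{j-1}\qquad\hbox{for $j\geq1$.}
\end{equation*}
So $v_1,tv_1,\ldots,tv_{n-1}$ is a basis of $W$, related to $v_1,\ldots,v_n$ by a unitriangular matrix. The left hand side of (\ref{eqn-step}) is therefore $c\,v_1\wedge\cdots\wedge v_n$, where $c$ is the coefficient of $v_1$ when $p$ is written in the new basis. As $t$ vanishes at $q=1/a$, we have $p(1/a)=c\,v_1(1/a)=c\,(a+1/a)$.
\end{proof}

\begin{Lemma}\label{lem-C}
In the exterior algebra of $V$,
\begin{equation}\label{eqn-C}
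  q^{n+1}v_1\wedge\cdots\wedge q^{n+1}v_n=\sum_{\gamma\in{\cal C},\ \ell(\gamma)\leq n}\ket{\gamma+\delta}\,.
\end{equation}
\end{Lemma}

\begin{proof}
The $j$th factor is $q^{n+1-j}+(-1)^{j-1}q^{n+1+j}$. Choose its second term for $j\in J=\{j_1>\cdots>j_r\}$ and its first term otherwise. Moving the factors indexed by $j_r,\ldots,j_1$ to the front, one after another, sorts the exponents into decreasing order. The $j$th factor passes $j-1$ others, which cancels its sign. We obtain $\ket{\gamma+\delta}$, where $\gamma+\delta$ has parts $n+1+j$ for $j\in J$ and $n+1-j$ for $j\notin J$.

It follows that $\gamma_i-i=j_i$ for $i\leq r$, and that $\gamma_i<i$ for $i>r$. For any partition $\gamma$ of length at most $n$, with conjugate $\gamma'$, the positive integers missing from $\gamma+\delta$ are $n+i-\gamma'_i$ for $i=1,2,\ldots$, in increasing order \cite[I.(1.7)]{Macdonald}. Here the first $r$ of them are the numbers $n+1-j_i$, so $\gamma'_i-i=j_i-1$. Thus $\gamma=(j_1,\ldots,j_r\,|\,j_1-1,\ldots,j_r-1)$, and the subsets $J$ of $\{1,\ldots,n\}$ give each $\gamma\in{\cal C}$ of length at most $n$ exactly once.
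\end{proof}

\section{Tokuyama type factorisation}
\label{sec:Tok}

We treat all shapes at once by setting
\begin{equation*}
  \Psi=\sum_\nu\ \sum_{P\in{\cal P}^\nu(2n+1)}\wgt(P)\,\ket{\nu}\,,
\end{equation*}
where $\nu$ runs over the strict partitions of length $n$.

\begin{Theorem}\label{the-Psi}
For all $n\geq0$,
\begin{equation}\label{eqn-Psi}
  \Psi=Z\ (q^{n+1}Hv_1)\wedge\cdots\wedge(q^{n+1}Hv_n)\,.
\end{equation}
\end{Theorem}

\begin{proof}
For $n=0$ both sides are $1$. Let $n\geq1$, and mark with a star the objects attached to the alphabet $\E\setminus\{1,\ov1\}$. After relabelling this is the case $n-1$, and by (\ref{eqn-uZ}) the remaining letters keep their weights. For each of these letters $d$, (\ref{eqn-F}) gives
\begin{equation*}
  F_d=\phi\,F_d^*\qquad\hbox{with}\qquad\phi=\frac{1+q/z_1}{1-z_{\ov1}\,q}\,.
\end{equation*}
A profile contributing to $\Psi$ is a profile contributing to $\Psi^*$, either preceded by $1$ or followed by $\ov1$. Hence, by Lemma~\ref{lem-profile},
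\begin{equation}\label{eqn-rec}
\begin{split}
  \Psi&=u_1F_1\wedge\big(\Gamma(\phi)\Psi^*\big)+\big(\Gamma(\phi)\Psi^*\big)\wedge F_{\ov1}\\
      &=\big(u_1F_1+(-1)^{n-1}F_{\ov1}\big)\wedge\big(\Gamma(\phi)\Psi^*\big)\,.
\end{split}
\end{equation}

Consider the first factor. As $e$ runs over the $2n$ letters greater than $1$, so $\ov{e}$ runs over those less than $\ov1$. From (\ref{eqn-uZ}) and (\ref{eqn-F}) we therefore have
\begin{equation*}
  u_1F_1=qH\prod_{e<\ov1}(q+z_e)\qquad\hbox{and}\qquad F_{\ov1}=qH\prod_{e<\ov1}(1-z_eq)\,.
\end{equation*}
So the first factor is $q^{n+1}Hp$, where
\begin{equation*}
  p(q)=g(q)-g(-1/q)\qquad\hbox{with}\qquad g(q)=q^{-n}\prod_{e<\ov1}(q+z_e)\,,
\end{equation*}
and $p\in W$ by (\ref{eqn-anti}).

For the second factor, $H^*=(1-z_1q)(1-z_{\ov1}\,q)H$ gives $\phi\,q^nH^*=q^{n+1}Ht$, where $t$ is as in Lemma~\ref{lem-step} with $a=z_1$. The induction hypothesis now turns (\ref{eqn-rec}) into
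\begin{equation*}
  \Psi=Z^*\ (q^{n+1}Hp)\wedge(q^{n+1}Htv_1)\wedge\cdots\wedge(q^{n+1}Htv_{n-1})\,.
\end{equation*}
Multiplication by $q^{n+1}H$ is a linear map from $W$ to $V$. Applying it to each factor in (\ref{eqn-step}), we obtain (\ref{eqn-Psi}) with $Z^*p(1/z_1)/(z_1+1/z_1)$ in place of $Z$. Finally $g(-z_1)=0$, so that
\begin{equation*}
  \frac{p(1/z_1)}{z_1+1/z_1}=\frac{g(1/z_1)}{z_1+1/z_1}
  =z_1^{1-n}\prod_{1<e<\ov1}(1+z_1z_e)=\frac{Z}{Z^*}
\end{equation*}
by (\ref{eqn-uZ}), and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the-main}]
Theorem~\ref{the-Psi} and Lemma~\ref{lem-C} give
\begin{equation*}
  \Psi=Z\sum_{\gamma\in{\cal C},\ \ell(\gamma)\leq n}\Gamma(H)\ket{\gamma+\delta}\,.
\end{equation*}
Take the coefficient of $\ket{\mu+\delta}$ using (\ref{eqn-skew}). This is (\ref{eqn-main}), since $s_{\mu/\gamma}=0$ when $\ell(\gamma)>n$. For $\mu=0$ the sum over $\gamma$ equals $1$.
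\end{proof}

\section{Corollaries}
\label{sec:cor}

The other principal statements of \cite{HK} follow by the specialisation and the bijection used there. We include the details for completeness. Let ${\cal P}^\lambda(2n)$ be the set of tableaux in ${\cal P}^\lambda(2n+1)$ containing neither $0$ nor $0'$, and let $I=\sqrt{-1}$.

\begin{Corollary}[{\cite[Theorem~9.2]{HK}}]\label{cor-even}
Let $\lambda=\mu+\delta$, and weight the tableaux by (\ref{tab-wgt}) with $x_k$, $z_0$ and $y_k^{-1}$ replaced by $Ix_k$, $I$ and $Iy_k^{-1}$. Then, for $\z=(x_1,\ldots,x_n,1,y_n^{-1},\ldots,y_1^{-1})$,
\begin{equation}\label{eqn-even}
\begin{split}
  \sum_{P\in{\cal P}^\lambda(2n)}\wgt(P)
  ={}&\prod_{i=1}^n(Ix_i)^{-(n-i)}(1-x_i)\prod_{1\leq i<j\leq n}(1-x_ix_j)(1-x_iy_j^{-1})\\
  &\times\ I^{|\mu|}\sum_{\gamma\in{\cal C}}(-1)^{|\gamma|/2}s_{\mu/\gamma}(\z)\,.
\end{split}
\end{equation}
\end{Corollary}

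\begin{proof}
The letter $0$ is never in the profile, so in the proof of Lemma~\ref{lem-profile} the letters $0'$ and $0$ together act as $\Gamma((1+q/z_0)/(1-z_0q))$. For $z_0=I$ this is the identity, and the sums over ${\cal P}^\lambda(2n+1)$ and ${\cal P}^\lambda(2n)$ agree. Now make the substitution in Theorem~\ref{the-main}, noting that $s_{\mu/\gamma}$ is homogeneous of degree $|\mu|-|\gamma|$.
\end{proof}

The last sum in (\ref{eqn-even}) is the universal character of the orthogonal group.

We end by returning to matrices. Let ${\cal B'}^\lambda_n$ be the set of matrices $A=(a_{ej})$, with $e\in\E$ and $1\leq j\leq\lambda_1$, for which
\begin{itemize}
\item all the sums $r_{ej}=\sum_{i\geq j}a_{ei}$ and $c_{ej}=\sum_{d\leq e}a_{dj}$ are $0$ or $1$;
\item $r_{k1}+r_{\ov{k}1}=1$ for $k=1,2,\ldots,n$;
\item column $j$ has sum $1$ exactly when $j$ is a part of $\lambda$.
\end{itemize}
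These are the odd-sided $\lambda$-HTSASMs of~\cite{HK}. Three kinds of entry, listed with their compass point names, receive the weights below, and all others have weight~$1$:
\begin{equation}\label{tab-A}
\begin{array}{|l|l|l|}
\hline
\hbox{Type}&\hbox{Condition}&\wgt(a_{ej})\\
\hline
\SW&a_{ej}=0,\ r_{ej}=1,\ c_{ej}=0&z_e\\
\NW&a_{ej}=0,\ r_{ej}=1,\ c_{ej}=1&1/z_{\ov{e}}\\
\NS&a_{ej}=-1&z_e+1/z_{\ov{e}}\\
\hline
\end{array}
\end{equation}
The weight of \cite[Definition~5.1]{HK} is then $\wgt(A)=\prod_{k=1}^n x_k^{n-k}u_k^{r_{k1}}\prod_{e,j}\wgt(a_{ej})$.

\begin{Corollary}[{\cite[Corollary~10.1]{HK}}]\label{cor-ASM}
In the notation of Theorem~\ref{the-main},
\begin{equation*}
  \sum_{A\in{\cal B'}^\lambda_n}\wgt(A)
  =\prod_{i=1}^n(1+z_0x_i)\prod_{1\leq i<j\leq n}(1+x_ix_j)(1+x_iy_j^{-1})\ \sum_{\gamma\in{\cal C}}s_{\mu/\gamma}(\z)\,.
\end{equation*}
\end{Corollary}

\begin{proof}
The indices $j$ with $c_{ej}=1$ are the parts of a strict partition $\nu^e$. Counting the main diagonal as the first, a shifted diagram has as many boxes on its $j$th diagonal as it has parts of size at least $j$. So $r_{ej}$ is the number of boxes that this diagonal gains on passing to $\nu^e$ from the preceding shape. Write $e$ in the boxes so gained. This identifies ${\cal B'}^\lambda_n$ with the set of unprimed fillings of shape $\lambda$ that increase weakly along rows and columns and strictly along diagonals, and that have exactly one of each pair $k,\ov{k}$ on the main diagonal.

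Adding primes to such a filling gives a tableau in ${\cal P}^\lambda(2n+1)$ precisely when the main diagonal stays unprimed, each $e$ with an $e$ on its left stays unprimed, and each $e$ with an $e$ beneath it is primed. Now diagonal $j+1$ contains an $e$ exactly when $a_{ej}$ has type $\SW$, $\NW$ or $\NS$. In these three cases, respectively, that $e$ has an $e$ on its left, has an $e$ beneath it, or has neither. The weights of the tableaux arising from $A$ therefore sum to $\wgt(A)\prod_k x_k^{k-n}$, and Theorem~\ref{the-main} gives the result.
\end{proof}

\end{document}
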